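\documentclass[aip,jmp,amsmath,amssymb,preprint]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\mm}{{\mathbf m}}
\newcommand{\nn}{{\mathbf n}}
\newcommand{\kk}{{\mathbf k}}
\begin{document}

\title{Renormalized hierarchical equations of motion in imaginary time: Correlated thermal states and thermodynamic quantities at subpolynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hierarchical equations of motion (HEOM) in imaginary time determine the equilibrium state of a system strongly coupled to a harmonic bath, but the hierarchy grows rapidly as the temperature is lowered. We recast the hierarchy so that it obeys an exact quadratic equation that doubles the inverse temperature, and we prove that it can be compressed after every doubling. The system is finite and has a fixed number of couplings, which need not commute and may have any fixed strength. The spectral distribution is bounded by an Ohmic one with cutoff $\omega_c$. The resulting deterministic scheme gives the partition function and the reduced state at inverse temperature $\beta$, with relative error $\epsilon$, in $\exp[O(\sqrt\ell\ln\ell)]$ operations, where $\ell=\ln(\beta\omega_c/\epsilon)$. This grows more slowly than any power of $\beta$ or $1/\epsilon$. The best earlier bounds known to us are $\exp[O(\ell^3)]$ for bosonic baths and $\exp[O(\ell)]$ for fermionic baths. No energy gap, relaxation rate, or smoothness of the spectral distribution is assumed. The entropy, internal energy, heat capacity, and susceptibility follow at the same cost. For a bath specified by its oscillators, the error bound holds for the entire correlated state of the system and bath, and it is therefore preserved by subsequent real-time evolution.
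\end{abstract}

\maketitle

\section{INTRODUCTION}

A few quantum states coupled linearly to a harmonic bath form the standard model of tunneling, charge transfer, and decoherence in condensed phases.\cite{Leggett,Weiss} Unless the coupling is weak, the equilibrium state of this model contains correlations between the system and the bath.\cite{Trushechkin} These correlations change the thermodynamic variables, and they enter every response function through its initial condition. They are hardest to calculate at low temperature, where bath modes on many different frequency scales contribute together.

Several nonperturbative methods are available. Imaginary-time path integrals can be sampled stochastically,\cite{Moix} although the statistical error decreases only as the inverse square root of the effort. They can also be contracted as tensor networks.\cite{Chiu} The numerical renormalization group reaches very low temperatures by treating one frequency scale at a time.\cite{Wilson,Bulla} In the last two approaches, the number of states to be kept is normally decided by convergence tests.

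The hierarchical equations of motion (HEOM) replace the influence functional with coupled equations for auxiliary operators.\cite{TK} Tanimura derived HEOM in imaginary time and showed that they supply both the partition function and the correlated initial conditions of the real-time HEOM.\cite{T14} That construction is the starting point of this paper. It has been extended and reformulated,\cite{T15,Song,Zhang} and compact exponential decompositions have reduced the number of hierarchy indices.\cite{Xu,Huang} Spectral convergence of a truncated real-time hierarchy has also been proved.\cite{Vadimov} A small number of indices, however, does not ensure a small number of hierarchy elements.

Bounds on the total cost are recent. Let $\ell$ be the logarithm of $\beta/\epsilon$, where $\beta$ is the inverse temperature in units of the inverse cutoff frequency and $\epsilon$ is the error. For fermionic baths, Bravyi and Gosset gave a quasipolynomial algorithm for the ground state energy.\cite{BG} Arunachalam {\it et al.}\cite{Arun} and Jiang {\it et al.}\cite{Jiang} then obtained equilibrium properties at the polynomial cost $\exp[O(\ell)]$. For bosonic baths with a piecewise analytic spectral distribution, including sub-Ohmic ones, Trowbridge obtained $\exp[O(\ell^3)]$ [Theorem 9(b) of Ref.~\onlinecite{Trow}]. Bounds for general spin chains are subpolynomial in $1/\epsilon$ but superpolynomial in $\beta$.\cite{KAA}

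The aim of this paper is to reduce the cost to $\exp[O(\sqrt\ell\ln\ell)]$ for Ohmic and super-Ohmic bosonic baths, including the Drude bath of Ref.~\onlinecite{T14}. We take the elimination of frequency scales from the renormalization group,\cite{Wilson} truncation by singular values from White,\cite{White} and repeated doubling from tensor-network methods.\cite{XTRG,Cygorek} The use of Krylov bases in frequency octaves, with excitations weighted by their depth, comes from Refs.~\onlinecite{Arun} and \onlinecite{Jiang}. Two further ingredients give the subpolynomial bound. First, removing the free thermal motion of the bath from the Gibbs operator leaves a hierarchy with a stable doubling equation. Second, the system and all high-frequency modes together have only $\exp[O(\sqrt\ell)]$ low-lying states, although these modes span up to $O(\ell)$ octaves.

Section II gives the model, the main result, and the hierarchy elements. The doubling equation is derived in Sec.~III, and the compression of the exact hierarchy is established in Sec.~IV. In Sec.~V we describe the scheme and bound its error and cost. Thermodynamic variables and correlated initial states are treated in Sec.~VI, and Sec.~VII contains concluding remarks.

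\section{HIERARCHY ELEMENTS OF THE CORRELATED THERMAL STATE}

With $\hbar=1$, the total Hamiltonian is
\begin{equation}
H=H_A+\sum_{j=1}^M\left(\omega_jb_j^\dagger b_j-W_jb_j^\dagger-W_j^\dagger b_j\right),\qquad W_j=\sum_{a=1}^qg_{ja}V_a.
\label{eq:H}
\end{equation}
Here $H_A$ and $V_a$ are Hermitian $d\times d$ matrices with $\sum_a\|V_a\|^2\le1$, and the $g_{ja}$ may be complex. Thus $\|W_j\|^2\le|g_j|^2\equiv\sum_a|g_{ja}|^2$. The spectral distribution is $J_{ab}(\omega)=\sum_jg_{ja}^*g_{jb}\delta(\omega-\omega_j)$, with $\omega_j>0$. Let $\Omega$ be an upper bound on all $\omega_j$, on $\|H_A\|$, and on $1/\beta$. Our only assumption on the bath is that, for some $\alpha\ge1$,
\begin{equation}
\sum_{x<\omega_j\le2x}\frac{|g_j|^2}{\omega_j^2}\le\alpha\qquad\text{for all }x>0.
\label{eq:ohm}
\end{equation}
This is the discrete form of an Ohmic upper bound on $J$. Summation over octaves gives
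\begin{equation}
\lambda(x)\equiv\sum_{\omega_j\le x}\frac{|g_j|^2}{\omega_j}\le2\alpha x.
\label{eq:lam}
\end{equation}
We write $E_0$ for the lowest eigenvalue of $H$, $Z_B$ for the partition function of the free bath, and $Z_A=\tr e^{-\beta H}/Z_B$. The symbol $\|\cdot\|$ denotes the operator norm and $\|\cdot\|_p$ the Schatten norm. Constants $C$, and those implied by $O$, depend only on $q$ and $\alpha$. Cost means the number of arithmetic operations and evaluations of elementary functions.

\medskip
\noindent{\bf Theorem.} {\it Let $0<\epsilon\le1/2$ and $\ell=\ln(3dM\beta\Omega/\epsilon)$. The scheme of Sec.~V produces a representation of a Hermitian operator $\tilde\rho$ of the system and bath such that
\begin{equation}
\left\|\tilde\rho-e^{-\beta H}/Z_B\right\|_1\le\epsilon Z_A.
\label{eq:main}
\end{equation}
Its cost, including the evaluation of $\tr_B\tilde\rho$, is at most}
\begin{equation}
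(d^3+M)\exp\left(C\sqrt\ell\ln\ell\right).
\label{eq:cost}
\end{equation}

For a continuous spectral distribution, $M=O(\ell^2)$ oscillators suffice to reproduce $Z_A$ and the reduced state (Sec.~VI).

The scheme has one accuracy parameter $\Lambda$, the smallest power of two that is at least $C_0\ell\ln\ell$. The constant $C_0$ is fixed last. We call a quantity {\it moderate} if it is at most $\exp[C(\ell+\sqrt\Lambda)\ln\Lambda]$ with $C$ independent of $C_0$, and {\it negligible} if it is at most a moderate quantity times $e^{-\Lambda/10}$. In particular, $d$, $M$, $\beta\Omega$, and $1/\epsilon$ are moderate. The ratio $(\ell+\sqrt\Lambda)\ln\Lambda/\Lambda$ tends to zero as $C_0\to\infty$, uniformly in $\ell$. Any given negligible bound is therefore smaller than $\epsilon$ once $C_0$ is large enough.

At an intermediate inverse temperature $\tau\le\beta$, we call a mode {\it slow} if $\tau\omega_j\le\Lambda$ and {\it fast} otherwise. The system and the fast modes form the {\it core}. Its Hamiltonian is $H_c=\langle0|H|0\rangle$, where $|0\rangle$ is the vacuum of the slow modes. An operator $X$ is represented by the function
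\begin{equation}
X(w,z)=\langle0|e^{w\cdot b}Xe^{z\cdot b^\dagger}|0\rangle=\sum_{\mm,\nn}X_{\mm\nn}\frac{w^\mm z^\nn}{\sqrt{\mm!\,\nn!}},
\label{eq:kernel}
\end{equation}
where $w$ and $z$ have one component for each slow mode, and the $X_{\mm\nn}$ act on the core. We put $t_j=e^{-\tau\omega_j}$ and $r_j=(1-t_j)^{-1/2}$, and read expressions such as $tz$ and $z/r$ componentwise. We define the Hermitian operator $R_\tau$ by
\begin{equation}
(e^{-\tau H})(w,z)=e^{w\cdot tz}R_\tau(w/r,z/r).
\label{eq:R}
\end{equation}
The function $\bar R(w,z)=R_\tau(w/r,z/r)$ equals the identity at $\tau=0$. For a fixed set of slow modes, it obeys
\begin{equation}
\frac{\partial\bar R}{\partial\tau}=-H_c\bar R+\sum_{j\,\rm slow}\left[-\omega_jw_j\frac{\partial}{\partial w_j}+W_jw_j+W_j^\dagger\left(\frac{\partial}{\partial w_j}+t_jz_j\right)\right]\bar R.
\label{eq:heom}
\end{equation}
Expanded in powers of $w$ and $z$, this is a set of imaginary-time HEOM, with real exponentials in place of the trigonometric functions of Ref.~\onlinecite{T14}. We refer to the matrix elements $R_{\mm\nn}$ of $R_\tau$ as the hierarchy elements.

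Equation~\eqref{eq:R} can be written as
\begin{equation}
e^{-\tau H}=Z_{\rm slow}\,{\cal A}(R_\tau),\qquad{\cal A}(X)=\sum_\kk K_\kk XK_\kk^\dagger,
\label{eq:amp}
\end{equation}
where $Z_{\rm slow}=\prod_{j\,\rm slow}(1-t_j)^{-1}$ and
\begin{equation}
K_\kk=\prod_{j\,\rm slow}\sqrt{\frac{(1-t_j)t_j^{k_j}}{k_j!}}\,(b_j^\dagger)^{k_j}(1-t_j)^{b_j^\dagger b_j/2}.
\label{eq:kraus}
\end{equation}
The map ${\cal A}$ is the ideal linear amplifier of quantum optics.\cite{Caves} The binomial series give $\sum K_\kk^\dagger K_\kk=1$ and $\sum K_\kk K_\kk^\dagger\le1$. Hence ${\cal A}$ preserves the partial trace over the bath and is a contraction in $\|\cdot\|_1$ and $\|\cdot\|_2$. An uncoupled slow oscillator is in its vacuum in $R_\tau$, however large its thermal occupation may be.

The indices $\mm$ and $\nn$ may refer to any orthonormal basis of vectors $\phi=(\phi_j)$ in the space of slow modes. We call these vectors orbitals and define
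\begin{equation}
W_\phi(s)=\sum_{j\,\rm slow}\phi_j^*r_je^{-\omega_js}W_j,\qquad f_\phi=\int_0^\tau ds\,\|W_\phi(s)\|,\qquad a_\mm=\prod_\phi\frac{f_\phi^{m_\phi}}{\sqrt{m_\phi!}}.
\label{eq:f}
\end{equation}
As shown in Appendix A, the elements satisfy
\begin{equation}
\|R_{\mm\nn}\|\le a_\mm a_\nn e^{-\tau E_0},\qquad\|R_{\mm\nn}\|_1\le a_\mm a_\nn e^{2\alpha\Lambda}\tr e^{-\tau H_c}.
\label{eq:elem}
\end{equation}

\section{DOUBLING EQUATION IN IMAGINARY TIME}

In this section the set of slow modes is held fixed. It may be any subset of the modes that are slow at $\tau$. We insert coherent states in $e^{-\tau H}e^{-\tau H}$, with the measure $D\zeta=\prod_je^{-|\zeta_j|^2}d^2\zeta_j/\pi$, and use
\begin{equation}
\int D\zeta\,e^{x\cdot\zeta+\zeta^*\cdot y}F(\zeta)G(\zeta^*)=e^{x\cdot y}\int D\zeta\,F(\zeta+y)G(\zeta^*+x)
\end{equation}
with $x=tw$ and $y=tz$. The prefactor $e^{w\cdot t^2z}$ is precisely the one that Eq.~\eqref{eq:R} removes at $2\tau$. With $u_j=(1+t_j)^{-1/2}$, we obtain the exact equation
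\begin{equation}
R_{2\tau}=R_\tau*R_\tau,
\label{eq:double}
\end{equation}
where
\begin{equation}
(X*Y)(w,z)=\int D\zeta\,X\!\left(uw,\frac\zeta r+tuz\right)Y\!\left(\frac{\zeta^*}r+tuw,uz\right).
\label{eq:star}
\end{equation}
This product satisfies $(X*Y)^\dagger=Y^\dagger*X^\dagger$.

To see how Eq.~\eqref{eq:double} propagates errors, define $|||Y|||^2=\sum_{\mm,\nn}\|Y_{\mm\nn}\|^2$, with the indices referring to the original oscillators. Then $\|Y\|\le|||Y|||\le\|Y\|_2$. The product in Eq.~\eqref{eq:star} consists of three operations.

First, the inner arguments are replaced by $\zeta/r+\sqrt t\,z'$ in $X$ and by $\zeta^*/r+\sqrt t\,w'$ in $Y$. Because $r^{-2}+t=1$, each coefficient in Eq.~\eqref{eq:kernel} is distributed over new monomials with scalar weights whose squares sum to one. Different coefficients contribute to different monomials. Both $\|\cdot\|_2$ and $|||\cdot|||$ are therefore preserved.

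Second, the integral contracts the indices belonging to $\zeta$ and $\zeta^*$. For fixed values of the remaining indices,
\begin{equation}
\Big\|\sum_\kk X_\kk Y_\kk\Big\|_2^2\le\sum_\kk\|X_\kk\|_2^2\sum_\kk\|Y_\kk\|^2.
\end{equation}

Third, the pairs $(w,w')$ and $(z,z')$ are set equal to $(uw,u\sqrt t\,w)$ and $(uz,u\sqrt t\,z)$. Since $u^2+u^2t=1$, this is the adjoint of an isometry of the first kind, and it cannot increase $\|\cdot\|_2$. The roles of $X$ and $Y$ can be exchanged, so that
\begin{equation}
\|X*Y\|_2\le\|X\|_2\,|||Y|||,\qquad\|Y*X\|_2\le\|X\|_2\,|||Y|||.
\label{eq:stable}
\end{equation}

For the original oscillators, $f_j^2\le|g_j|^2(1-t_j)/\omega_j^2$ and $\sum_\mm a_\mm^2=\exp(\sum_jf_j^2)$. Equations~\eqref{eq:ohm}, \eqref{eq:lam}, and \eqref{eq:elem} now give
\begin{equation}
|||R_\tau|||\le\Gamma_\tau e^{-\tau E_0},\qquad\ln\Gamma_\tau=\alpha\min\{2\tau\Omega,\ 2+\log_2\Lambda\}.
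\label{eq:Gamma}
\end{equation}
One doubling thus amplifies a small error by at most a fixed power of $\Lambda$, regardless of the size of the core.

\section{COMPRESSION OF THE HIERARCHY: SLOW MODES, LOW-LYING STATES, AND THE CORE}

\subsection{Truncation of the slow modes}

We divide the slow modes into the band $\tau\omega\le1$ and the $\log_2\Lambda$ octaves above it. In each band we orthonormalize the vectors $(r_j\omega_j^{k-1}g_{ja})_j$, for $a=1,\dots,q$, in the order $k=1,2,\dots$. An orbital first obtained at step $k$ has depth $k_\phi=k$. There are at most $Q=q(1+\log_2\Lambda)$ orbitals of each depth. Orbitals orthogonal to all these vectors have $f_\phi=0$ and are never occupied. The following estimate is a bosonic counterpart of the Krylov decay bound of Ref.~\onlinecite{Arun}.

For an orbital of depth $k$, any polynomial $p(\omega)$ of degree at most $k-2$ may be subtracted from $e^{-\omega s}$ in Eq.~\eqref{eq:f}. Therefore
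\begin{equation}
\|W_\phi(s)\|\le\Big(\sum_{\rm band}r_j^2|g_j|^2\Big)^{1/2}\max_{\rm band}|e^{-\omega s}-p(\omega)|.
\end{equation}
In an octave $(x,2x]$, the first factor is at most $3x\sqrt\alpha$. Taylor expansion about $2x$ bounds the second by $e^{-2xs}\sum_{i\ge k-1}(xs)^i/i!$, whose integral over $s>0$ is $2^{1-k}/x$. In the lowest band, $r_j^2\le2/(\tau\omega_j)$, so the first factor is at most $2\sqrt\alpha/\tau$. Expansion about zero bounds the integral of the second by $\tau/k!\le2^{1-k}\tau$. In all cases,
\begin{equation}
f_\phi\le6\sqrt\alpha\,2^{-k_\phi}.
\label{eq:decay}
\end{equation}

We assign the weight $|\mm|=\sum_\phi k_\phi m_\phi$ to each index. Let $P$ project onto the number states with
\begin{equation}
|\mm|\le N\equiv\lceil20\alpha\Lambda\rceil.
\end{equation}
For $x>0$ we have $\sum_\mm e^{-x|\mm|}\le\prod_{k\ge1}(1-e^{-xk})^{-Q}\le e^{\pi^2Q/(6x)}$. Multiplying by $e^{xN}$ and minimizing over $x$, we find
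\begin{equation}
\operatorname{rank}P\le D\equiv e^{3\sqrt{QN}}.
\label{eq:D}
\end{equation}
Equation~\eqref{eq:decay} gives $\sum_\mm2^{|\mm|}a_\mm^2\le e^{36\alpha Q}$. Combining this with $\sum_\mm2^{-|\mm|/2}\le e^{5Q}$ by the Cauchy--Schwarz inequality, we obtain $\sum_\mm2^{|\mm|/4}a_\mm\le e^{21\alpha Q}$. Since $e^2/32<1/4$, it follows that
\begin{equation}
\sum_\mm a_\mm\le e^{21\alpha Q},\qquad e^{2\alpha\Lambda}\sum_{|\mm|>N}a_\mm\le e^{21\alpha Q}\,4^{-\Lambda}.
\label{eq:tail}
\end{equation}
Both $D$ and $e^{21\alpha Q}$ are moderate.

Because $r_j\ge1$, all these estimates remain true if $r_j$ is replaced by $1$, both in Eq.~\eqref{eq:f} and in the construction of the orbitals. We denote the corresponding projector by $P'$. It is needed only in the proof.

\subsection{Number of low-lying states}

Let $H'$ describe the fast modes coupled, with the constants $g_{ja}$, to any system of finite dimension $d'$. The Hamiltonian of this system is arbitrary, and its coupling operators again satisfy $\sum_a\|V_a\|^2\le1$. Let $E'_1\le E'_2\le\cdots$ be the eigenvalues of $H'$, with eigenstates $|\nu\rangle$, and put
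\begin{equation}
y_\nu=\min\left\{1,\ e^{\Lambda/4-\tau(E'_\nu-E'_1)}\right\}.
\label{eq:y}
\end{equation}
The fast frequencies exceed $\omega_*=\Lambda/\tau$. Their total Huang--Rhys factor, $\sum_{j\,\rm fast}|g_j|^2/\omega_j^2$, is at most $\Sigma=\alpha\lceil\log_2\beta\Omega\rceil$. We show that
\begin{equation}
\sum_\nu y_\nu\le d'\,\Xi,\qquad\Xi\equiv\exp\left[4\pi\sqrt{q(4\Sigma+1)}\right].
\label{eq:count}
\end{equation}

Consider the state $\sigma=\sum_\nu p_\nu|\nu\rangle\langle\nu|$ with $p_\nu\propto y_\nu$. Its entropy is at least $-\ln p_1=\ln\sum_\nu y_\nu$. As in the fermionic analysis of Ref.~\onlinecite{BG}, we examine the eigenvalues $\gamma_1\ge\gamma_2\ge\cdots$ of the one-body matrix $\gamma_{jk}=\tr(\sigma b_k^\dagger b_j)$. This matrix is finite, because $H'$ bounds a positive multiple of the number operator up to a constant. A mode of mean occupation $x$ has entropy at most $h(x)=(1+x)\ln(1+x)-x\ln x$. Subadditivity then gives
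\begin{equation}
\ln\sum_\nu y_\nu\le\ln d'+\sum_ih(\gamma_i).
\label{eq:entropy}
\end{equation}

We write $\gamma=\sum_{\mu,\nu}p_\nu\,\xi^{\mu\nu}(\xi^{\mu\nu})^\dagger$, with $\xi_j^{\mu\nu}=\langle\mu|b_j|\nu\rangle$. The commutator $[b_j,H']=\omega_jb_j-W_j$ yields the pull-through formula\cite{BFS}
\begin{equation}
(\omega_j+E'_\mu-E'_\nu)\,\xi_j^{\mu\nu}=\sum_ag_{ja}v_a^{\mu\nu},\qquad v_a^{\mu\nu}=\langle\mu|V_a|\nu\rangle,
\end{equation}
where $\sum_{\mu,\nu}p_\nu|v^{\mu\nu}|^2\le1$. We divide the pairs $(\mu,\nu)$ into two groups according to $x=E'_\mu-E'_\nu$.

In the first group, $x\ge-\omega_*/2$. Here $\xi^{\mu\nu}=G(x)v^{\mu\nu}$, with $G_{ja}(x)=g_{ja}/(\omega_j+x)$. The function $\|G(x)\|_2^2$ decreases continuously from a value at most $4\Sigma$ to zero. Each entry of $G$ has a fixed phase and a decreasing modulus, so that
\begin{equation}
\|G(x)-G(x')\|_2^2\le\|G(x)\|_2^2-\|G(x')\|_2^2\qquad(x\le x'\le\infty).
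\label{eq:curve}
\end{equation}
Choose $k-1$ points that divide the range of $\|G\|_2^2$ into $k$ equal parts. The columns of $G$ at these points span a space of dimension at most $q(k-1)$. By Eq.~\eqref{eq:curve}, the squared distance of $\xi^{\mu\nu}$ from this space is at most $4\Sigma|v^{\mu\nu}|^2/k$. The first group therefore contributes at most $4\Sigma$ to $\tr\gamma$, and at most $4\Sigma/k$ to the trace over the orthogonal complement of this space.

In the second group, $E'_\nu>E'_\mu+\omega_*/2$, and Eq.~\eqref{eq:y} gives $p_\nu\le e^{-\Lambda/4}p_\mu$. The contribution $T$ of this group to $\tr\gamma$ thus obeys
\begin{equation}
T\le e^{-\Lambda/4}\sum_j\tr(\sigma b_jb_j^\dagger)\le e^{-\Lambda/4}(M+4\Sigma+T).
\end{equation}
For large $C_0$, this implies $T\le1/M$.

The variational principle for sums of eigenvalues now gives
\begin{equation}
\sum_{i>q(k-1)}\gamma_i\le\frac{4\Sigma+1}k
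\end{equation}
for $k\le M$, while the sum is empty for $k>M$. For a given index $i$, take $k=\lceil i/(2q)\rceil$. The sum then contains at least $i/2$ terms that are no smaller than $\gamma_i$. Hence $\gamma_i\le c/i^2$ with $c=4q(4\Sigma+1)$, and
\begin{equation}
\sum_ih(\gamma_i)\le\int_0^\infty dx\,h(c/x^2)=\sqrt c\int_0^\infty\frac{dy}{\sqrt y}\ln\left(1+\frac1y\right)=2\pi\sqrt c.
\end{equation}
Together with Eq.~\eqref{eq:entropy}, this proves Eq.~\eqref{eq:count}.

The operators $H_c$ and $P'HP'$ are both of the form of $H'$, with $d'=d$ and $d'\le dD$, respectively. For $P'HP'$, the retained states of the slow modes are counted as part of the system. Both operators are bounded below by $E_0$. Consequently,
\begin{equation}
\tr e^{-\tau H_c}\le d\,\Xi\,e^{-\tau E_0},\qquad\tr e^{-\tau P'HP'}\le dD\,\Xi\,e^{-\tau E_0},
\label{eq:Zc}
\end{equation}
where the second trace is over the range of $P'$. Equations~\eqref{eq:elem} and \eqref{eq:tail} then yield
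\begin{equation}
e^{\tau E_0}\|R_\tau-PR_\tau P\|_1\le2d\,\Xi\,e^{42\alpha Q}\,4^{-\Lambda}.
\label{eq:Perr}
\end{equation}

\subsection{Truncation of the core}

The slow modes admix highly excited states of the core, so we cannot simply project onto the low-lying eigenstates of $H_c$. Instead, we use Eq.~\eqref{eq:count} to bound the singular values of the operator
\begin{equation}
{\cal R}=\sum_{|\mm|,|\nn|\le N}|\mm,\nn\rangle\otimes R_{\mm\nn},
\end{equation}
which collects all retained elements in one column. The labels $|\mm,\nn\rangle$ span an auxiliary space ${\cal K}$ of dimension at most $D^2$.

Let $S_\phi$ and $S'_\phi$ be the creation operators for the first and second labels, truncated to ${\cal K}$. Their norms are at most $\sqrt N$. They commute, because lowering an occupation never leads out of the retained set. We may therefore substitute them for $w_\phi$ and $z_\phi$ in the generating function, Eq.~\eqref{eq:gen}. This gives
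\begin{equation}
{\cal R}=\langle0|U(\tau)|0\rangle\,|{\mathbf0},{\mathbf0}\rangle,\qquad U(s)={\cal T}\exp\left\{-\int_0^sds'\,[H-B(s')]\right\},
\end{equation}
where ${\cal T}$ denotes time ordering and $B(s)=\sum_\phi[S_\phi W_\phi(\tau-s)+S'_\phi W_\phi(s)^\dagger]$. By Eq.~\eqref{eq:decay},
\begin{equation}
I\equiv\int_0^\tau ds\,\|B(s)\|\le12Q\sqrt{\alpha N},
\end{equation}
and $e^I$ is moderate.

Let $U'(s,s')$ be the corresponding propagator with $H$ replaced by $H'=P'HP'$. The Duhamel formula reads
\begin{equation}
\langle0|[U(\tau)-U'(\tau,0)]|0\rangle=-\int_0^\tau ds\,\langle0|U'(\tau,s)\,P'(H-H_c)\,(1-P')U(s)|0\rangle.
\label{eq:duh}
\end{equation}
Put $z_*=dD^3\Xi e^{-\tau E_0}$. The three factors in the integrand satisfy
\begin{align}
\|U'(\tau,s)\|_{\tau/(\tau-s)}&\le e^Iz_*^{1-s/\tau},\nonumber\\
\|P'(H-H_c)\|&\le N\Omega+2\Omega\sqrt{2\alpha M(N+1)},\\
\|(1-P')U(s)|0\rangle\|_{\tau/s}&\le e^{I+21\alpha Q}\,4^{-\Lambda}z_*^{s/\tau}.\nonumber
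\end{align}
The first bound follows from expansion in $B$, H\"older's inequality,\cite{Simon} and Eq.~\eqref{eq:Zc}. The second holds because $P'$ admits at most $N$ quanta and $\sum_j|g_j|^2\le2\alpha\Omega^2$. The third follows from Eqs.~\eqref{eq:leak}, \eqref{eq:tail}, and \eqref{eq:Zc}. By H\"older's inequality again, the trace norm of Eq.~\eqref{eq:duh} is $e^{-\tau E_0}$ times a negligible quantity.

Now let $E'_i$ and $y_i$ refer to $H'\otimes1_{\cal K}$, so that $\sum_iy_i\le D_0\equiv\lceil dD^3\Xi\rceil$. Horn's inequality states that the product of the $k$ largest singular values is submultiplicative.\cite{Simon} Applied to the Trotter factors of $U'(\tau,0)$, it shows that the singular values $\sigma_1\ge\sigma_2\ge\cdots$ of this operator obey
\begin{equation}
\sigma_k^k\le\prod_{i\le k}\sigma_i\le e^{kI}\prod_{i\le k}e^{-\tau E'_i}.
\end{equation}
We always have $e^{-\tau(E'_i-E'_1)}\le y_i$. For $i>D_0$ we have $y_i<1$, and hence $e^{-\tau(E'_i-E'_1)}=e^{-\Lambda/4}y_i$. Thus
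\begin{equation}
\sigma_k\le e^{I-\tau E_0-\Lambda/8}(y_1\cdots y_k)^{1/k}\qquad(k\ge2D_0).
\end{equation}
Carleman's inequality,\cite{HLP} $\sum_k(y_1\cdots y_k)^{1/k}\le e\sum_ky_k$, shows that $e^{\tau E_0}\sum_{k>2D_0}\sigma_k$ is negligible.

It follows that $e^{\tau E_0}{\cal R}$ lies within a negligible trace-norm distance of an operator of rank at most
\begin{equation}
\chi\equiv2\lceil dD^3\Xi\rceil.
\label{eq:chi}
\end{equation}
Let $\Pi$ project onto the orthogonal complement, in the core, of the kernel of that operator. Then $e^{\tau E_0}\|R_{\mm\nn}(1-\Pi)\|_1$ is negligible for every retained element. The same holds with $1-\Pi$ on the left, because $R_{\mm\nn}^\dagger=R_{\nn\mm}$. Summing over at most $D^2$ elements and using Eq.~\eqref{eq:Perr}, we conclude that
\begin{equation}
e^{\tau E_0}\left\|R_\tau-(\Pi\otimes P)R_\tau(\Pi\otimes P)\right\|_1\le\delta,\qquad\operatorname{rank}\Pi\le\chi,
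\label{eq:compress}
\end{equation}
where $\delta$ is negligible and independent of $\tau\le\beta$.

\section{RENORMALIZED HIERARCHY: ERROR AND COST}

\subsection{The scheme}

At each stage we store a subspace of the core of dimension at most $\chi$, together with matrices $\tilde R_{\mm\nn}$ on this subspace for $|\mm|,|\nn|\le N$. We start at $\tau_0=2^{-p}\beta$, where the integer $p$ is chosen so that $2^{-\Lambda-1}<\tau_0\Omega\le2^{-\Lambda}$. All modes are slow at $\tau_0$, and we set
\begin{equation}
\tilde R_{\tau_0}(w,z)=1-\tau_0H_A+\Phi+\tfrac12\Phi^2,\qquad\Phi=\tau_0\sum_jr_j(w_jW_j+z_jW_j^\dagger).
\label{eq:start}
\end{equation}
This expression involves only orbitals of depth one. The passage from $\tau$ to $2\tau$ has three steps.

(i) Transfer the band $\Lambda/2<\tau\omega\le\Lambda$ to the core. The operator $\tilde R_\tau$ is unchanged, but the occupations of the orbitals in this band become matrix indices. The stored subspace now has dimension at most $\chi D$.

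(ii) Calculate $Y=P(\tilde R_\tau*\tilde R_\tau)P$, using the orbitals and the projector $P$ that belong to $2\tau$.

(iii) Let $\tilde\Pi$ project onto the $\chi$ leading eigenvectors of $\sum_{\mm,\nn}Y_{\mm\nn}^\dagger Y_{\mm\nn}$, or onto the whole stored subspace if its dimension is at most $\chi$. Set $\tilde R_{2\tau}=\tilde\Pi Y\tilde\Pi$, and record the retained basis.

Each step preserves hermiticity, and none requires knowledge of $E_0$. On reaching $\tau=\beta$, we define
\begin{equation}
\tilde\rho=Z_{\rm fast}^{-1}{\cal A}(\tilde R_\beta),\qquad\text{so that}\qquad\tr_B\tilde\rho=Z_{\rm fast}^{-1}\tr_{\rm fast}\sum_\mm\tilde R_{\mm\mm},
\label{eq:out}
\end{equation}
where $Z_{\rm fast}=Z_B/Z_{\rm slow}$. The trace over the fast modes is taken one band at a time, by going backward through the recorded bases.

\subsection{Propagation of errors}

We prove by induction that $\Delta_\tau=e^{\tau E_0}\|\tilde R_\tau-R_\tau\|_2$ remains negligible. Appendix B shows that $\Delta_{\tau_0}\le C\sqrt d\,2^{-3\Lambda/2}$. It also shows that, as long as $\Delta_\tau\le1$, the error $\Delta'_\tau$ after step (i) is at most $2\Delta_\tau$ plus a negligible quantity.

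For step (ii), put $X=\tilde R_\tau-R_\tau$. Then $\tilde R_\tau*\tilde R_\tau-R_{2\tau}=X*R_\tau+R_\tau*X+X*X$. If $\Delta'_\tau\le1/2$, Eqs.~\eqref{eq:stable}, \eqref{eq:Gamma}, and \eqref{eq:Perr} give
\begin{equation}
e^{2\tau E_0}\|Y-R_{2\tau}\|_2\le\tfrac52\Gamma_\tau\Delta'_\tau+2d\,\Xi\,e^{42\alpha Q}\,4^{-\Lambda}.
\label{eq:step2}
\end{equation}

For step (iii), note that $\tilde\Pi$ minimizes $\|Y(1-\tilde\Pi)\|_2$ among all core projectors of rank at most $\chi$. We compare it with the projector $\Pi$ of Eq.~\eqref{eq:compress} at $2\tau$. Since $Y$ is Hermitian,
\begin{equation}
\|Y-\tilde\Pi Y\tilde\Pi\|_2\le2\|Y(1-\Pi)\|_2\le2\|Y-R_{2\tau}\|_2+2\delta e^{-2\tau E_0}.
\label{eq:step3}
\end{equation}

There are at most $\Lambda+1$ doublings with $\tau\Omega\le1$. During these, all modes are slow and steps (i) and (iii) do nothing. The product of the factors $\Gamma_\tau$ is at most $e^{4\alpha}$. By Eq.~\eqref{eq:step2}, the error throughout this range is at most a moderate quantity times
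\begin{equation}
(5/2)^\Lambda\left(2^{-3\Lambda/2}+4^{-\Lambda}\right)\le2e^{-\Lambda/10}.
\end{equation}

There are at most $\log_2\beta\Omega$ further doublings. In each of them, $\Delta_{2\tau}$ is at most $15\Gamma_\tau\Delta_\tau$ plus a negligible quantity. By Eq.~\eqref{eq:Gamma}, their combined amplification is at most $\exp(C\ell\ln\Lambda)$, which is moderate. Hence every $\Delta_\tau$ obeys one common negligible bound. For large $C_0$, this also verifies the conditions $\Delta_\tau\le1$ and $\Delta'_\tau\le1/2$ used in the induction.

Both $\tilde R_\beta$ and the compressed operator in Eq.~\eqref{eq:compress} have rank at most $\chi D$. We can therefore pass to the trace norm:
\begin{equation}
e^{\beta E_0}\|\tilde R_\beta-R_\beta\|_1\le\sqrt{2\chi D}\,(\Delta_\beta+\delta)+\delta.
\label{eq:final}
\end{equation}
The right-hand side is negligible.

It remains to compare $e^{-\beta E_0}$ with $Z_A$. Let $H_>$ contain the system and the modes above $\bar\omega=\ln(2M)/\beta$, and let $E_>$ be its lowest eigenvalue. The free partition function of these modes is at most $[1-1/(2M)]^{-M}\le2$. We apply the Gibbs variational principle to the product of the ground state of $H_>$ and the free thermal state of the other modes. This gives $Z_A\ge e^{-\beta E_>}/2$. Completing the square in those other modes gives $E_0\ge E_>-\lambda(\bar\omega)$. Hence
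\begin{equation}
Z_A\ge\tfrac12(2M)^{-2\alpha}e^{-\beta E_0}.
\label{eq:lower}
\end{equation}
Because ${\cal A}$ is a contraction and $Z_{\rm fast}\ge1$, Eqs.~\eqref{eq:amp}, \eqref{eq:final}, and \eqref{eq:lower} show that $\|\tilde\rho-e^{-\beta H}/Z_B\|_1/Z_A$ is negligible. We now fix $C_0$, depending only on $q$ and $\alpha$, and obtain Eq.~\eqref{eq:main}.

\subsection{Number of operations}

There are $O(\Lambda)$ doublings. Each uses at most $QN$ orbitals, whose construction and overlaps cost $M\Lambda^{O(1)}$ operations. In step (ii), every $Y_{\mm\nn}$ is a linear combination of the products $\tilde R_{\mm_1\nn_1}\tilde R_{\mm_2\nn_2}$. Applying Eq.~\eqref{eq:star} to $e^{x_1\cdot w+y_1\cdot z}$ and $e^{x_2\cdot w+y_2\cdot z}$ shows that the scalar coefficients are, apart from factorials, the Taylor coefficients of $e^{\cal Q}$, where
\begin{equation}
{\cal Q}=(x_1+tx_2)\cdot uw+(ty_1+y_2)\cdot uz+y_1\cdot(1-t)x_2.
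\end{equation}
We express this quadratic form in the old and new orbitals. The identity $\partial e^{\cal Q}=(\partial{\cal Q})e^{\cal Q}$ then gives each coefficient in terms of $O(QN)$ coefficients with lower occupations. At most $D^6$ coefficients are required.

The matrices have dimension at most $\chi D$. The diagonalization in step (iii) need only be accurate to $O(\Lambda)$ digits, since an additional negligible error in Eq.~\eqref{eq:step3} is harmless. The total cost is thus at most $[M+D^6(\chi D)^3]\Lambda^{O(1)}$. Equations~\eqref{eq:D}, \eqref{eq:count}, and \eqref{eq:chi} give
\begin{equation}
\ln D=O(\sqrt\ell\ln\ell),\qquad\ln(\chi/d)=O(\sqrt\ell\ln\ell).
\end{equation}
This proves Eq.~\eqref{eq:cost} and completes the proof of the theorem.

\section{THERMODYNAMIC VARIABLES AND CORRELATED INITIAL STATES}

\subsection{Continuous baths}

Let $J(\omega)$ be a positive semidefinite matrix satisfying $\int_x^{2x}d\omega\,\tr J/\omega^2\le\alpha$ for all $x$. Suppose also that, for some fixed $c>0$ and some $\omega_c\ge\max\{\|H_A\|,1/\beta\}$,
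\begin{equation}
\int_x^\infty d\omega\,\frac{\tr J(\omega)}\omega\le\alpha\omega_c\left(\frac{\omega_c}x\right)^c\qquad(x\ge\omega_c).
\label{eq:uv}
\end{equation}
These conditions cover Drude and Brownian distributions, as well as Ohmic and super-Ohmic distributions with exponential or sharp cutoffs. For $J=\eta\gamma^2\omega/[\pi(\gamma^2+\omega^2)]$, we may take $\alpha=\max\{1,\eta\}$, $c=1$, and $\omega_c\ge\gamma$.

Appendix C replaces such a bath with $O[\ln^2(\beta\omega_c/\epsilon)]$ oscillators, for which $\beta\Omega$ is polynomial in $\beta\omega_c/\epsilon$. The construction takes as input the first $O[\ln(\beta\omega_c/\epsilon)]$ moments of $J/\omega$ in each octave. The theorem therefore gives $Z_A$ to relative error $\epsilon$, and the normalized reduced state to trace-norm error $\epsilon$, at the cost
\begin{equation}
d^3\exp\left[O(\sqrt\ell\ln\ell)\right],\qquad\ell=\ln(3d\beta\omega_c/\epsilon),
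\label{eq:cont}
\end{equation}
where the constants now also depend on $c$. For fixed $d$, this is $(\beta\omega_c/\epsilon)^{o(1)}$.

\subsection{Thermodynamic variables}

The free energy is $F_A=-\beta^{-1}\ln Z_A$. With $k_B=1$, the internal energy, entropy, and heat capacity are $U_A=-\partial_\beta\ln Z_A$, $S_A=\beta(U_A-F_A)$, and $C_A=\beta^2\partial_\beta^2\ln Z_A$. Let $\lambda=\int d\omega\,\tr J/\omega$ and $E=\|H_A\|+\lambda+1/\beta$. Appendix C shows that $\ln Z_A$ is analytic, and changes by less than one, in the complex disk of radius $1/(20E)$ about $\beta$.

Consider central differences with step $x/E$, for small $x$, formed from values of $\ln Z_A$ that are accurate to $x^3$. By Cauchy's estimates, they give the first two derivatives with errors $O(xE)$ and $O(xE^2)$. Choosing $x$ to be a small multiple of $\epsilon/(\beta E)^2$ changes $\ell$ only by a constant factor. Thus $\beta U_A$, $S_A$, and $C_A$ are obtained to absolute error $\epsilon$ within the bounds \eqref{eq:cost} and \eqref{eq:cont}. By Eq.~\eqref{eq:pert}, the same argument applies to a field added to $H_A$ and to a common factor in the $g_{ja}$. These derivatives give the susceptibility and the interaction energy.

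Equations~\eqref{eq:Gamma} and \eqref{eq:compress} also give $Z_A\le(\chi D\Gamma_\beta+1)e^{-\beta E_0}$. With Eq.~\eqref{eq:lower}, this implies $|F_A-E_0|\le C\ell/\beta$. Taking $\beta\Omega$ of order $4^b\ln^2(3dM)$, we obtain the ground state energy of Eq.~\eqref{eq:H} to accuracy $2^{-b}\Omega$ at the cost \eqref{eq:cost}, with $\ell=O[b+\ln(3dM)]$.

\subsection{Correlated initial states}

For the Hamiltonian \eqref{eq:H}, the bound \eqref{eq:main} controls the state of the system and bath together. The operator $\rho=\tilde\rho/\tr\tilde\rho$ differs from the total Gibbs state by at most $4\epsilon$ in trace norm. Unitary evolution preserves this distance, with or without external driving. The error that this initial condition causes in a later expectation value of a bounded observable $O$ is therefore at most $4\epsilon\|O\|$ at all times.

The corresponding elements of the real-time HEOM, in the form with one pair of exponentials per oscillator,\cite{Liu} are the Taylor coefficients of
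\begin{equation}
e^{-\sum_j\bar n_jx_jy_j}\,\tr_B\left(e^{x\cdot b}\rho\,e^{y\cdot b^\dagger}\right),\qquad\bar n_j=(e^{\beta\omega_j}-1)^{-1}.
\end{equation}
For slow modes, Eq.~\eqref{eq:kraus} gives
\begin{equation}
e^{-\sum_j\bar n_jx_jy_j}\,\tr_B\left[e^{x\cdot b}{\cal A}(\tilde R_\beta)e^{y\cdot b^\dagger}\right]=\tr_B\left[e^{rx\cdot b}\tilde R_\beta\,e^{ry\cdot b^\dagger}\right].
\end{equation}
The real-time elements are thus obtained, to all orders, from moments of the stored operator. The infinite sum in ${\cal A}$ never has to be evaluated.

\section{CONCLUDING REMARKS}

We have shown that the imaginary-time hierarchy of a finite system in an Ohmic bath can be solved with a guaranteed error at a cost smaller than any power of the inverse temperature and of the inverse error. Equation~\eqref{eq:double} reduces the number of steps to $O(\ell\ln\ell)$. At each step, only $O(\ln\ell)$ frequency bands require hierarchy indices, and Eq.~\eqref{eq:count} limits the number of states needed for all higher frequencies.

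The result has several limitations. Sub-Ohmic baths violate Eq.~\eqref{eq:ohm} and are not covered. The cost of real-time propagation is not included, and we have not proved that the exponent $\sqrt\ell\ln\ell$ is optimal. The constants grow with $q$ and $\alpha$, and the values of $N$ and $\chi$ used in the proof are too large to be taken literally in a calculation. We report no numerical tests. It remains to be determined how small these parameters can be made in practice.

\appendix

\section{Bounds on the hierarchy elements}

For a slow mode, $e^{-z_jb_j^\dagger}He^{z_jb_j^\dagger}=H+\omega_jz_jb_j^\dagger-z_jW_j^\dagger$. We move $e^{z\cdot b^\dagger}$ through $e^{-\tau H}$, letting its argument evolve as $z_je^{-\omega_js}$. The time derivative of this argument cancels the term in $b_j^\dagger$ and leaves the source $z_je^{-\omega_js}W_j^\dagger$. Exchanging the two exponentials produces $e^{w\cdot tz}$. Moving $e^{w\cdot b}$ to the right in the same way leaves the source $w_je^{-\omega_j(\tau-s)}W_j$. After the rescaling in Eq.~\eqref{eq:R}, we have in any orbital basis
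\begin{equation}
R_\tau(w,z)=\langle0|{\cal T}\exp\Big\{-\int_0^\tau ds\Big[H-\sum_\phi\big(w_\phi W_\phi(\tau-s)+z_\phi W_\phi(s)^\dagger\big)\Big]\Big\}|0\rangle.
\label{eq:gen}
\end{equation}
Thus $\sqrt{\mm!\,\nn!}\,R_{\mm\nn}$ is a vacuum propagator with $m_\phi$ insertions of $W_\phi$ and $n_\phi$ insertions of $W_\phi^\dagger$, each integrated independently over $[0,\tau]$. The first bound in Eq.~\eqref{eq:elem} follows from $\|e^{-sH}\|=e^{-sE_0}$.

For the second bound, consider insertions $O_i$ of system operators in an interval of length $s\le\tau$. We expand in the coupling to the slow modes and apply Wick's theorem. The time integral of one contraction is bounded by
\begin{equation}
\sum_{j\,\rm slow}|g_j|^2\int_0^sds'\int_0^{s'}ds''\,e^{-\omega_j(s'-s'')}\le\tau\lambda(\Lambda/\tau)\le2\alpha\Lambda.
\end{equation}
Each factor $e^{-s'H_c}$ has the Schatten norm $\|e^{-s'H_c}\|_{\tau/s'}=(\tr e^{-\tau H_c})^{s'/\tau}$. H\"older's inequality and summation of the exponential series give
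\begin{equation}
\Big\|\langle0|{\cal T}\Big[e^{-\int_0^sds'H}\prod_iO_i\Big]|0\rangle\Big\|_{\tau/s}\le e^{2\alpha\Lambda}\left(\tr e^{-\tau H_c}\right)^{s/\tau}\prod_i\|O_i\|.
\label{eq:wick}
\end{equation}
Setting $s=\tau$ completes the proof of Eq.~\eqref{eq:elem}.

The same calculation applies to the propagator $U(s)$ of Sec.~IV\,C, because $B$ commutes with the bath operators. We take $z=0$, omit the rescaling by $r$, and treat the terms in $B$ as further insertions. The result is
\begin{equation}
\|\langle\mm|U(s)|0\rangle\|_{\tau/s}\le a'_\mm\,e^{I+2\alpha\Lambda}\left(D^2\tr e^{-\tau H_c}\right)^{s/\tau},
\label{eq:leak}
\end{equation}
where $a'_\mm$ is $a_\mm$ with $r_j$ replaced by $1$.

\section{Errors of the initial value and of the band transfer}

Let $x=\tau_0\Omega$. We expand Eq.~\eqref{eq:gen} in $H_A$, in contractions, and in the sources, using the original oscillators as orbitals. An insertion of $H_A$ contributes at most $x$, and a contraction at most $\tau_0^2\sum_j|g_j|^2/2\le\alpha x^2$. The source amplitudes obey $\sum_j(\tau_0r_j|g_j|)^2\le4\alpha x$. The part of total degree $k$ in $(w,z)$ therefore has $|||\cdot|||$ norm at most $C[(8\alpha x)^k/k!]^{1/2}$.

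The terms with $k\ge3$ sum to $O(x^{3/2})$. For $k=1,2$, dropping $H_A$ and the contractions and replacing $e^{-\omega_js}$ by one makes an error that is $O(x)$ times the preceding bound. For $k=0$, the error of $1-\tau_0H_A$ is $O(x^2)$. What remains is Eq.~\eqref{eq:start}. Since the core has dimension $d$ and $\tau_0|E_0|=O(x)$, we obtain $\Delta_{\tau_0}\le C\sqrt d\,x^{3/2}$.

When a band is transferred to the core, Eq.~\eqref{eq:R} shows that the exact operator changes from $R_\tau$ to $Z_b{\cal A}_b(R_\tau)$. Here $Z_b$ and ${\cal A}_b$ are the factors in Eq.~\eqref{eq:amp} that belong to this band. In the band, $t_j\le e^{-\Lambda/2}$, so $\kappa=(M+N)e^{-\Lambda/2}$ is negligible and $Z_b\le1+2\kappa\le2$.

The operator $\tilde R_\tau$ contains at most $N$ quanta of the band. On such states, $1-\kappa\le K_{\mathbf0}^2\le K_{\mathbf0}\le1$. The term $\kk={\mathbf0}$ of ${\cal A}_b(\tilde R_\tau)$ thus differs from $\tilde R_\tau$ by at most $2\kappa\|\tilde R_\tau\|_1$ in trace norm. The remaining terms have total trace norm at most $\kappa\|\tilde R_\tau\|_1$. Therefore
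\begin{equation}
\|Z_b{\cal A}_b(R_\tau)-\tilde R_\tau\|_2\le2\|R_\tau-\tilde R_\tau\|_2+5\kappa\|\tilde R_\tau\|_1.
\end{equation}
Finally, $e^{\tau E_0}\|\tilde R_\tau\|_1\le\chi D(\Gamma_\tau+\Delta_\tau)$ is moderate when $\Delta_\tau\le1$. This gives the bound on $\Delta'_\tau$ used in Sec.~V.

\section{Discretization and analyticity}

The operator $\bar\rho=\tr_Be^{-\beta H}/Z_B$ is given by the imaginary-time influence functional,\cite{Weiss,T14}
\begin{equation}
\bar\rho={\cal T}\exp\Big[-\int_0^\beta ds\,H_A+\int_0^\beta ds\int_0^\beta ds'\sum_{a,b}V_a(s)L_{ab}(s-s')V_b(s')\Big].
\label{eq:IF}
\end{equation}
The kernel has period $\beta$, and for $0<s<\beta$ it is
\begin{equation}
L(s)=\int d\omega\,\frac{J(\omega)}\omega k_\omega(s),\qquad k_\omega(s)=\frac{\omega e^{-\omega s}}{1-e^{-\beta\omega}}.
\end{equation}
The series in Eq.~\eqref{eq:IF} converges absolutely when $\lambda<\infty$, and it defines $\bar\rho$ for a continuous bath.

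Suppose that $H_A$ and $L$ are changed by arbitrary complex amounts $\delta H$ and $\delta L$, and expand in these changes. Each term is a correlation function of the original model. H\"older's inequality bounds it by $Z_A$ times the norms of the inserted operators. This holds for finite baths and passes to the continuous limit. Hence
\begin{equation}
\|\delta\bar\rho\|_1\le(e^{\beta\vartheta}-1)Z_A,\qquad\vartheta=\|\delta H\|+\int_0^\beta ds\,\|\delta L(s)\|_1.
\label{eq:pert}
\end{equation}
Related estimates appear in Refs.~\onlinecite{Mascherpa} and \onlinecite{Trow}. Direct integration also gives
\begin{equation}
\int_0^\beta ds\,|k_\omega(s)|\le\frac{|\omega|}{\operatorname{Re}\omega}\qquad(\operatorname{Re}\omega>0).
\label{eq:k}
\end{equation}

Discarding a range of frequencies thus contributes at most its integral of $\tr J/\omega$ to $\vartheta$. We discard frequencies below $\epsilon/(\alpha\beta)$ and above $\Omega=\omega_c(\alpha\beta\omega_c/\epsilon)^{1/c}$. By Eqs.~\eqref{eq:lam} and \eqref{eq:uv}, this contributes at most $3\epsilon/\beta$.

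In each remaining octave $(x,2x]$, we apply Gaussian quadrature\cite{deVega} to the matrix measure $J(\omega)d\omega/\omega$. Explicitly, we restrict multiplication by $\omega$ to the vector polynomials of degree less than $n$ and diagonalize it. This gives at most $qn$ oscillators in the octave and preserves the first $2n$ moments. On the disk $|\omega-3x/2|\le x$, the right-hand side of Eq.~\eqref{eq:k} is at most two. The Taylor polynomial of $k_\omega$ of degree $2n-1$ about $3x/2$ therefore has integrated error at most $4^{1-n}$ in the octave. All octaves together contribute at most $8\lambda4^{-n}$ to $\vartheta$.

Thus $n=O[\ln(\beta\omega_c/\epsilon)]$ gives $\beta\vartheta\le4\epsilon$, and a constant rescaling of $\epsilon$ yields the stated accuracy. Preservation of the zeroth moments ensures that the new bath satisfies Eq.~\eqref{eq:ohm} with $\alpha$ replaced by $4\alpha$.

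To establish analyticity, we replace $\beta$ by $\theta\beta$ and rescale the times to $[0,\beta]$. This changes $H_A$ to $\theta H_A$ and $k_\omega$ to $\theta k_{\theta\omega}$. For $|\theta-1|\le1/2$, the new kernel is analytic in $\theta$, and Eq.~\eqref{eq:k} bounds its integrated norm by $3\lambda$. The Schwarz lemma gives $\vartheta\le(\|H_A\|+8\lambda)|\theta-1|$. For $\beta|\theta-1|\le1/(20E)$, Eq.~\eqref{eq:pert} then gives $|Z_A(\theta\beta)/Z_A(\beta)-1|\le e^{0.4}-1<1/2$. This proves the statement about $\ln Z_A$ used in Sec.~VI.

\begin{thebibliography}{99}
\bibitem{Leggett} A. J. Leggett, S. Chakravarty, A. T. Dorsey, M. P. A. Fisher, A. Garg, and W. Zwerger, Rev. Mod. Phys. {\bf 59}, 1 (1987).
\bibitem{Weiss} U. Weiss, {\it Quantum Dissipative Systems}, 4th ed. (World Scientific, Singapore, 2012).
\bibitem{Trushechkin} A. S. Trushechkin, M. Merkli, J. D. Cresser, and J. Anders, AVS Quantum Sci. {\bf 4}, 012301 (2022).
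\bibitem{Moix} J. M. Moix, Y. Zhao, and J. Cao, Phys. Rev. B {\bf 85}, 115412 (2012).
\bibitem{Chiu} Y.-F. Chiu, A. Strathearn, and J. Keeling, Phys. Rev. A {\bf 106}, 012204 (2022).
\bibitem{Wilson} K. G. Wilson, Rev. Mod. Phys. {\bf 47}, 773 (1975).
\bibitem{Bulla} R. Bulla, N.-H. Tong, and M. Vojta, Phys. Rev. Lett. {\bf 91}, 170601 (2003).
\bibitem{TK} Y. Tanimura and R. Kubo, J. Phys. Soc. Jpn. {\bf 58}, 101 (1989).
\bibitem{T14} Y. Tanimura, ``Reduced hierarchical equations of motion in real and imaginary time: Correlated initial states and thermodynamic quantities,'' J. Chem. Phys. {\bf 141}, 044114 (2014); arXiv:1407.1811.
\bibitem{T15} Y. Tanimura, J. Chem. Phys. {\bf 142}, 144110 (2015).
\bibitem{Song} L. Song and Q. Shi, J. Chem. Phys. {\bf 143}, 194106 (2015).
\bibitem{Zhang} J. Zhang and Y. Tanimura, J. Chem. Phys. {\bf 156}, 174112 (2022).
\bibitem{Xu} M. Xu, Y. Yan, Q. Shi, J. Ankerhold, and J. T. Stockburger, Phys. Rev. Lett. {\bf 129}, 230601 (2022).
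\bibitem{Huang} Z. Huang, Z. Ding, K. Wang, J. Kaye, X. Li, and L. Lin, arXiv:2603.25708 (2026).
\bibitem{Vadimov} V. Vadimov, arXiv:2604.22568 (2026).
\bibitem{BG} S. Bravyi and D. Gosset, Commun. Math. Phys. {\bf 356}, 451 (2017).
\bibitem{Arun} S. Arunachalam, S. Bravyi, A. Chowdhury, A. Dutt, A. Gheorghiu, and Z. Li, ``Quantum impurity models: easy at equilibrium, universal in motion,'' arXiv:2610.02130 (2026).
\bibitem{Jiang} J. Jiang, N. Ju, O. Parekh, C. Rayudu, and A. Zhao, ``Polynomial-time classical and quantum simulation of quantum impurity models,'' arXiv:2610.02167 (2026).
\bibitem{Trow} A. Trowbridge, ``Complexity of real-time quantum impurity dynamics,'' arXiv:2612.39674 (2026).
\bibitem{KAA} T. Kuwahara, \'A. M. Alhambra, and A. Anshu, Phys. Rev. X {\bf 11}, 011047 (2021).
\bibitem{White} S. R. White, Phys. Rev. Lett. {\bf 69}, 2863 (1992).
\bibitem{XTRG} B.-B. Chen, L. Chen, Z. Chen, W. Li, and A. Weichselbaum, Phys. Rev. X {\bf 8}, 031082 (2018).
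\bibitem{Cygorek} M. Cygorek, J. Keeling, B. W. Lovett, and E. M. Gauger, Phys. Rev. X {\bf 14}, 011010 (2024).
\bibitem{Caves} C. M. Caves, Phys. Rev. D {\bf 26}, 1817 (1982).
\bibitem{BFS} V. Bach, J. Fr\"ohlich, and I. M. Sigal, Adv. Math. {\bf 137}, 299 (1998).
\bibitem{Simon} B. Simon, {\it Trace Ideals and Their Applications}, 2nd ed. (American Mathematical Society, Providence, 2005).
\bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya, {\it Inequalities}, 2nd ed. (Cambridge University Press, Cambridge, 1952).
\bibitem{Liu} H. Liu, L. Zhu, S. Bai, and Q. Shi, J. Chem. Phys. {\bf 140}, 134106 (2014).
\bibitem{Mascherpa} F. Mascherpa, A. Smirne, S. F. Huelga, and M. B. Plenio, Phys. Rev. Lett. {\bf 118}, 100401 (2017).
\bibitem{deVega} I. de Vega, U. Schollw\"ock, and F. A. Wolf, Phys. Rev. B {\bf 92}, 155126 (2015).
\end{thebibliography}

\end{document}
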